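\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}[lemma]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}

\title{The Erd\H{o}s--Mullin intersection problem for any number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of edges in an $n$-vertex graph any two copies of which in $K_n$ share at least $k$ edges. The problem of determining $f(n,k)$ is due to Mullin and was published by Erd\H{o}s in 1977. It has been solved only for small $k$, most recently for $k=4$ and $k=5$. We determine $f(n,k)$ up to an additive constant for every fixed $k$, and exactly, when $n$ is large, for infinitely many $k$. We also find its asymptotic value as $k\to\infty$, both for $k=o(n)$ and for $k=\omega(n)$. The leading constants in these two ranges are different.
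\end{abstract}

\section{Introduction}\label{sec:intro}
Two $n$-vertex graphs \emph{pack} if $K_n$ contains edge-disjoint copies of them. When two copies of a graph $G$ do not pack, it is natural to ask how close they can come. For an $n$-vertex graph $G$, let $\mu(G)$ be the least number of edges shared by two copies of $G$ in $K_n$, and let
\[
f(n,k)=\min\{e(G):|G|=n,\ \mu(G)\geq k\}.
\]
This paper concerns the following problem, which originated with Mullin and was published by Erd\H{o}s~\cite{E} in 1977.

\begin{problem}[The Erd\H{o}s--Mullin intersection problem]\label{prob}
Determine $f(n,k)$.
\end{problem}

That $f(n,1)=n-1$ is one of the first results on graph packing, due to Burns and Schuster~\cite{BS}, Bollob\'as and Eldridge~\cite{BE}, and Sauer and Spencer~\cite{SS}. Mullin, Roy and Schellenberg~\cite{MRS} studied $\mu(G)$ for special graphs, in particular for disjoint unions of cliques, and \.{Z}ak~\cite{Z13} studied related questions under the name of near packings. Small cases of Problem~\ref{prob} nevertheless stayed open for almost fifty years. The graph $K_{2,n-2}$ shows that $f(n,4)\leq 2n-4$, and the wheel shows that $f(n,5)\leq 2n-2$, for large $n$. In 2026, Fang and Hou~\cite{FH} proved that $f(n,5)=2n-2$ for large $n$, and \.{Z}ak~\cite{Z1,Z2} dealt with the case $k=4$. Fang and Hou point out that their arguments are specific to $k=5$. They draw attention to the general case, on which Erd\H{o}s recorded an asymptotic conjecture of Chung and Graham (see~\cite[Section~5]{FH}).

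Here we solve Problem~\ref{prob} up to an additive constant for every fixed $k$. For integers $t\geq 1$ and $m$, call a graph $R$ with at least one vertex \emph{$(t,m)$-good} if, in the disjoint union of $t$ copies of $R$, every set of $t$ vertices meets at least $m$ edges. Let $\rho(t,m)$ be the infimum of $e(R)/|R|$ over all such $R$, so that $\rho(t,m)=0$ if $m\leq 0$. Set
\begin{equation}\label{eq:ck}
c_k=\min_{t\geq 1}\left\{t+\rho\left(t,\left\lceil\frac{k-t^2}{2}\right\rceil\right)\right\}.
\end{equation}

\begin{theorem}\label{thm:main}
For every fixed $k\geq 1$, we have $f(n,k)=c_kn+O_k(1)$. The number $c_k$ is rational, and can be computed by solving finitely many linear programs. Moreover, $\lceil 2c_k\rceil=\lceil\sqrt{3k-6}\,\rceil+1$ for each $k\geq 4$.
\end{theorem}

The first values are as follows.
\[
\begin{array}{c|cccccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
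c_k&1&3/2&3/2&2&2&5/2&5/2&8/3&3&3&16/5&16/5&7/2&7/2
\end{array}
\]
For infinitely many $k$ we can remove the error term.

\begin{theorem}\label{thm:exact}
Let $q\geq 2$ be an integer and let $k=\lfloor q^2/3\rfloor+2$. Let $t$ be the integer nearest to $q/3$ and let $d=q+1-2t$. Then, for all sufficiently large $n$,
\[
f(n,k)=\binom t2+t(n-t)+\left\lceil\frac{d(n-t)}2\right\rceil.
\]
\end{theorem}

The case $q=3$ is the theorem of Fang and Hou. The next cases give $f(n,7)=\lceil 5(n-1)/2\rceil$, $f(n,10)=3n-5$ and $f(n,14)=\lceil 7n/2\rceil-6$.

Finally, we let $k$ grow with $n$. Placing the two copies at random shows that $\mu(G)\leq e(G)^2/\binom n2$, and so
\begin{equation}\label{eq:avg}
f(n,k)\geq \sqrt{k\tbinom n2}=(1-o(1))\,n\sqrt{k/2}.
\end{equation}
This standard bound turns out to be asymptotically tight for superlinear $k$, but not for sublinear $k$.

\begin{theorem}\label{thm:grow}
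Let $k=k(n)\leq\binom n2$ tend to infinity. Then
\[
f(n,k)=\begin{cases}(1+o(1))\,n\sqrt{3k/4}&\text{if }k/n\to 0,\\ (1+o(1))\,n\sqrt{k/2}&\text{if }k/n\to\infty.\end{cases}
\]
\end{theorem}

We do not determine the additive constant in Theorem~\ref{thm:main} for every $k$, nor the leading constant when $k=\Theta(n)$. Our approach has parallels with the work of Janzer and Montgomery~\cite{JM} on the tree packing conjecture, as we explain in the next section.

\section{Proof sketch}\label{sec:sketch}
Janzer and Montgomery~\cite{JM} pack the largest trees in the tree packing conjecture using two ideas. The first is that stars are the hardest of the star-like trees, so that each star-like tree can be replaced by a star. The second is that the centres of these stars should be covered by pieces of the other trees which meet few edges. Our proof has analogues of both ideas, though it uses none of their lemmas.

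Suppose first that $G$ consists of a set $U$ of $t$ vertices of degree $n-1$, which we think of as centres of spanning stars, and a graph $R$ of bounded degree on the other vertices. The centres in each copy of $G$ should be covered by some $t$-set $S$ in the other copy of $R$. This forces $t^2$ common edges between the two sets of centres, and two more for each edge of $R$ meeting $S$. This explains~\eqref{eq:ck}.

A general sparse graph can also have many vertices whose degree is linear but far from $n$. These form its `star-like' part, and we show that they are no more effective than stars. Among the neighbourhoods of the vertices of low degree, take a large sunflower whose kernel is as small as possible. Say the kernel consists of $t$ nearly universal vertices and $\sigma$ others. By covering the star-like part with vertices that define the sunflower, we can arrange that it forces only $\sigma^2$ additional common edges. On the other hand, the minimality of the kernel implies that almost every vertex of low degree sends $t+\sigma$ edges into one bounded set. Thus the star-like part has as many edges as $\sigma$ spanning stars, and forces no more common edges than they would. This leads to the following result, which gives the lower bounds in both Theorem~\ref{thm:main} and Theorem~\ref{thm:exact}.

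\begin{theorem}\label{thm:structure}
Let $k$ be fixed, let $n$ be large, and let $G$ be an $n$-vertex graph with $e(G)\leq kn$ and $\mu(G)\geq k$. Then either $e(G)\geq\lceil\sqrt k\,\rceil n-O_k(1)$, or there are integers $1\leq t\leq s<\sqrt k$ and disjoint sets $U,V_0\subset V(G)$ with $|U|=t$ such that the following hold with $m=\lceil(k-s^2)/2\rceil$.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item Every vertex of $V_0$ is adjacent to every vertex of $U$.\label{A1}
\item Every set of $t$ vertices in $V_0$ meets at least $m$ edges of $G-U$.\label{A2}
\item $e(G)\geq(s+\rho(t,m))n+(n-|V_0|)-O_k(1)$.\label{A3}
\end{enumerate}
\end{theorem}

We need two key lemmas. The first says that, once the vertices of largest degree have been covered, the placement can be completed with no further common edges. Fang and Hou~\cite{FH} also confine the common edges to a bounded core, using list packing (see~\cite{GKMY}), and they suggest trying this for general $k$. Our completion lemma works for any bounded average degree. The second key lemma says that the infimum defining $\rho(t,m)$ is attained.

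\medskip\noindent\textbf{Paper outline.} Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:main}, we state the key lemmas and use them to prove Theorem~\ref{thm:structure}. We deduce Theorems~\ref{thm:main} and~\ref{thm:exact} in Section~\ref{sec:fixed}, and prove Theorem~\ref{thm:grow} in Section~\ref{sec:grow}. The key lemmas are proved in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\cov_G(S)$ for the number of edges with at least one end in $S$. The graph $K_t\vee R$ is obtained from $R$ by adding $t$ vertices adjacent to all other vertices. If $\pi$ is an injection from a subset of $V(G)$ to $V(G)$, then a \emph{conflict} of $\pi$ in $G$ is an edge $uv$ within the domain of $\pi$ for which $\pi(u)\pi(v)$ is also an edge. Thus $\mu(G)$ is the least number of conflicts of a permutation of $V(G)$.

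Sets $N_1,\dots,N_p$, not necessarily distinct, form a \emph{sunflower} with \emph{kernel} $K$ if $N_i\cap N_j=K$ whenever $i\neq j$. A \emph{lift} of a graph $R$ is obtained by replacing each vertex by a set, called its fibre, and each edge by a perfect matching between the two fibres. Lifts may be infinite or disconnected. In particular, the universal cover of a connected graph is a lift.

\subsection{Good graphs}
We start with the construction.

\begin{lemma}\label{lem:join}
Let $R$ be a graph on $n-t$ vertices in which every $t$ vertices meet at least $m$ edges. Then $\mu(K_t\vee R)\geq\min\{n-1,t^2+2m\}$.
\end{lemma}
\begin{proof}
Take two copies of $K_t\vee R$ in $K_n$. Let $U_1,U_2$ be their sets of added vertices and $R_1,R_2$ their copies of $R$. If $U_1$ meets $U_2$, then there are at least $n-1$ common edges. Otherwise, the following are three disjoint sets of common edges: the edges between $U_1$ and $U_2$, the edges of $R_1$ meeting $U_2$, and the edges of $R_2$ meeting $U_1$.
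\end{proof}

A $(t,m)$-good graph is also $(s,m)$-good for each $s\geq t$, and has no isolated vertex if $m\geq 1$. Hence
\begin{equation}\label{eq:mono}
\rho(t,m)\geq\rho(s,m)\geq 1/2\qquad\text{whenever }1\leq t\leq s\text{ and }m\geq 1.
\end{equation}
Given $m\geq 1$, to \emph{split} a vertex $v$ with $d(v)\geq m$ is to replace it by $\lfloor d(v)/m\rfloor$ new vertices and share out its edges so that each new vertex has degree at least $m$ and less than $2m$. This changes neither the number of edges nor the value of $\cov(S)$ for sets $S$ of other vertices. In particular, it preserves being $(t,m)$-good.

\begin{lemma}\label{lem:lift}
If $R$ is $(t,m)$-good, then every $t$ vertices in a lift of $R$ meet at least $m$ edges.
\end{lemma}
\begin{proof}
Let $S$ be a $t$-set in the lift, with $w(v)$ vertices in the fibre of each $v\in V(R)$. For $i\in[t]$, let $S_i=\{v:w(v)\geq i\}$, so that $\sum_i|S_i|=t$. Then
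\[
\cov(S)\geq\sum_{uv\in E(R)}\max\{w(u),w(v)\}=\sum_{i\in[t]}\cov_R(S_i)\geq m,
\]
where for the last inequality we place $S_i$ in the $i$th copy of $R$.
\end{proof}

\begin{lemma}\label{lem:nearly}
Let $t,m\geq1$, let $R$ be a graph with $|R|>m$, and let $Z\subset V(R)$. If every $t$ vertices outside $Z$ meet at least $m$ edges, then $e(R)\geq\rho(t,m)|R|-m(|Z|+mt^3)$.
\end{lemma}
\begin{proof}
For each $a\in[t]$ and $0\leq j<m$, take a maximal family of disjoint sets $S\subset V(R)\setminus Z$ with $|S|=a$ and $\cov_R(S)=j$. Let $Z'$ be the union of all the sets in those families which have fewer than $t$ members, so that $|Z'|\leq mt^3$. Add at most $m|Z\cup Z'|$ edges to get a graph $R'$ in which every vertex of $Z\cup Z'$ has degree at least $m$. It suffices to show that $R'$ is $(t,m)$-good.

If it is not, then there are non-empty sets $S_1,\dots,S_r$, possibly overlapping, with $\sum_i|S_i|=t$ and $\sum_i\cov_R(S_i)\leq\sum_i\cov_{R'}(S_i)<m$. Each $S_i$ avoids $Z\cup Z'$. By maximality, the family with parameters $(|S_i|,\cov_R(S_i))$ therefore has at least $t$ members. We can then greedily replace the sets $S_i$ by pairwise disjoint members of their families. Their union is a $t$-set outside $Z$ meeting fewer than $m$ edges of $R$, a contradiction.
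\end{proof}

We will also use that, for fixed $d,g\geq 1$ and all large $N$ with $dN$ even, there is a $d$-regular graph on $N$ vertices with girth greater than $g$. This is trivial for $d\leq 2$ and follows from~\cite{B} for $d\geq 3$. If $dN$ is odd, take such a graph on $N-1$ vertices, delete $(d+1)/2$ edges which are far apart, and join a new vertex to their ends. Taking $g=t$, so that any $t$ vertices span at most $t-1$ edges, we get the following.

\begin{lemma}\label{lem:girth}
For fixed $d,t\geq 1$ and all large $N$, there is a $(t,(d-1)t+1)$-good graph with $N$ vertices and $\lceil dN/2\rceil$ edges.\qed
\end{lemma}

\subsection{Switching}\label{sec:switch}
It is sometimes convenient to view an injection $\pi$ as a matching between two disjoint copies $G_1,G_2$ of $G$. We write $v^*$ for the partner of a matched vertex $v$ in either copy. A conflict is then an edge $uv$ of $G_1$ with $u^*v^*\in E(G_2)$. The \emph{load} of a vertex $v$ in either copy is
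\[
\lambda(v)=\sum_{u\in N(v),\ u\text{ matched}}d(u^*).
\]
The second part of the next lemma is the switching argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:switch}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ is unmatched, then, for all but at most $\lambda(v)$ unmatched vertices $x$ in the other copy, matching $v$ to $x$ creates no conflict.
\item If the matching is perfect and $v\in V(G_1)$, then, for all but at most $\lambda(v)+\lambda(v^*)+d(v)+1$ vertices $z\in V(G_1)$, exchanging the partners of $v$ and $z$ removes every conflict containing $v$ and creates no conflict.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F(v)$ be the union of the sets $N(u^*)$ over the matched neighbours $u$ of $v$, so that $|F(v)|\leq\lambda(v)$. For (i), any $x\notin F(v)$ works. For (ii), take $z\notin\{v\}\cup N(v)\cup F(v^*)$ with $z^*\notin F(v)$. After the exchange, a conflict $vu$ would give $z^*\in F(v)$, and a conflict $zu$ would give $z\in F(v^*)$. Edges avoiding $v$ and $z$ are unaffected.
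\end{proof}

\section{Proof of Theorem~\ref{thm:structure} using the key lemmas}\label{sec:main}
\subsection{The key lemmas}
The first key lemma completes a partial placement. It is important that $\eps$ depends only on $C$.

\begin{lemma}\label{lem:complete}
Let $C\geq 1$, let $\eps=10^{-4}C^{-2}$ and let $n$ be sufficiently large. Let $H$ be an $n$-vertex graph with $e(H)\leq Cn$ and $\Delta(H)\leq\eps n$. Let $P\subset V(H)$ satisfy $|P|+\sum_{v\in P}d_H(v)\leq\eps n$. Then every permutation $\pi_0$ of $P$ extends to a permutation of $V(H)$ whose only conflicts in $H$ are those of $\pi_0$.
\end{lemma}

The second will be used in Section~\ref{sec:fixed}.

\begin{lemma}\label{lem:attain}
For all $t,m\geq 1$, there is a $(t,m)$-good graph $R$ with $e(R)=\rho(t,m)|R|$. Furthermore, $\rho(t,m)$ is the least of the optimal values of finitely many explicit linear programs.
\end{lemma}

\subsection{Initial setup}
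Let $G$ be as in Theorem~\ref{thm:structure}. All implicit constants in this section depend only on $k$. Let $\eps=10^{-4}k^{-2}$ and set
\[
D=10k^2,\qquad \eta=\frac{\eps}{5D^2},\qquad h_0=\lceil e^{2k/\eta}\rceil,\qquad M=4h_0D^3,\qquad p=5M.
\]
Call a vertex \emph{low} if its degree in $G$ is at most $D$. At least $n/2$ vertices are low.

Let $d_1\geq d_2\geq\cdots$ be the degrees of $G$. There is some $h\leq h_0$ with $d_h\leq\eta n/h$, as otherwise $\sum_id_i>\eta n\log h_0\geq 2kn$. Let $B_0$ be a set of $h-1$ vertices of largest degree.

Let $U$ be the set of vertices which are adjacent to all but at most $M$ low vertices. By the sunflower lemma~\cite{ER}, any sufficiently long list of sets of size at most $D$ contains a sunflower with $p$ members. Choose $p$ low vertices whose neighbourhoods form a sunflower, with kernel $K$ as small as possible. Each vertex of $U$ lies in at least two of these neighbourhoods, so $U\subset K$. Put
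\[
t=|U|,\qquad s=|K|,\qquad \sigma=s-t,\qquad B=B_0\cup K.
\]
Then $t\leq s\leq D$ and $|B|\leq hD$, and every vertex outside $B$ has degree at most $\eta n/h$.

\subsection{Covering the vertices of large degree}
\begin{claim}\label{clm:cover}
Every $t$-set $S\subset V(G)\setminus B$ satisfies $\mu(G)\leq t^2+\sigma^2+2\cov_{G-U}(S)$.
\end{claim}
\begin{proof}
For each $b\in B\setminus U$, choose a set $Q_b$ of $D$ low non-neighbours of $b$ outside $B\cup S$, so that these sets are disjoint and their union $Q$ is independent. This can be done greedily, as each such $b$ is non-adjacent to more than $M$ low vertices, while at every stage
\[
|B\cup S\cup Q\cup N(Q)|\leq 2h_0D+h_0D^2(D+1)\leq M.
\]
Next, for each $b\in B\setminus U$, choose one of the $p$ vertices defining the sunflower, $x_b$ say, and put $Y_b=N(x_b)\setminus K$. We do this so that the sets $\{x_b\}\cup Y_b$ are pairwise disjoint and avoid $B\cup S\cup Q\cup N(Q)$. This can also be done greedily. Indeed, each vertex lies in at most two of the $p$ sets $\{x\}\cup(N(x)\setminus K)$, so at most $2(M+h_0D(D+1))<p$ choices are ever excluded. Note that $N(x_b)=K\cup Y_b$ and $N(x_b)\cap B=K$.

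Let $\pi_0$ be an involution which exchanges $U$ with $S$ and, for each $b\in B\setminus U$, exchanges $b$ with $x_b$ and $Y_b$ with a subset of $Q_b$. Let $P$ be the set of vertices so exchanged, and let $X=S\cup\{x_b:b\in B\setminus U\}$, so that $\pi_0(B)=X$. Obtain $H$ from $G$ by deleting all edges meeting $B\cup X$. Every edge of $H[P]$ lies within $\bigcup_bY_b$, and so is mapped into the independent set $Q$. Thus $\pi_0$ has no conflicts in $H$. Moreover, $|P|\leq 4hD^2$ and $\Delta(H)\leq\eta n/h$, so
\[
|P|+\sum_{v\in P}d_H(v)\leq 4h_0D^2+4D^2\eta n\leq\eps n.
\]
By Lemma~\ref{lem:complete}, $\pi_0$ extends to a permutation $\pi$ with no conflicts in $H$. Since $\pi$ preserves $B\cup X$, every conflict of $\pi$ in $G$ meets $B\cup X$.

Let $E_S$ be the set of edges of $G-U$ meeting $S$. At most $2|E_S|$ conflicts $e$ have $e\in E_S$ or $\pi(e)\in E_S$. Let $e$ be any other conflict. One of the edges $e$ and $\pi(e)$ meets $X$; call it $e'$.

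If $e'$ meets $S$, then, as $e'\notin E_S$, it joins $S$ to $U$, and hence so does $e$. There are at most $t^2$ such conflicts.

Otherwise, $e'=x_bz$ for some $b\in B\setminus U$ and $z\in K\cup Y_b$. As $e'\subset P$, the other of the two edges is $\pi_0(e')=b\,\pi_0(z)$. We cannot have $z\in Y_b$, as $b$ has no neighbour in $Q_b$. We cannot have $z\in U$, as then $b\,\pi_0(z)\in E_S$. Thus $z\in K\setminus U$ and $bx_z$ is an edge, which forces $b\in K\setminus U$. Hence $e$ joins $K\setminus U$ to $\pi_0(K\setminus U)$. There are at most $\sigma^2$ such conflicts, and the claim follows.
\end{proof}

\subsection{Replacing the star-like part with stars}
\begin{claim}\label{clm:Z}
There is a set $Z\supset B$ with $|Z|=O(1)$ such that every low vertex outside $Z$ is adjacent to all of $U$ and has at least $s$ neighbours in $Z$.
\end{claim}
\begin{proof}
Let $Z_0$ consist of $B$ and the at most $tM$ low vertices which are not adjacent to all of $U$. Given $Z_i$, for each $A\subset Z_i$ with $|A|<s$, take a maximal set of low vertices $x\notin Z_i$ for which $N(x)\cap Z_i=A$ and the sets $N(x)\setminus Z_i$ are pairwise disjoint. By the minimality of $K$, this set has fewer than $p$ vertices. Obtain $Z_{i+1}$ from $Z_i$ by adding these vertices and their neighbours, for every $A$. Then $|Z_{i+1}|\leq|Z_i|+2^{|Z_i|}p(D+1)$.

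By maximality, any low vertex outside $Z_{i+1}$ with fewer than $s$ neighbours in $Z_i$ has a neighbour in $Z_{i+1}\setminus Z_i$. Thus we can take $Z=Z_s$.
\end{proof}

Let $V_0$ be the set of low vertices outside $Z$, and let $W=V(G)\setminus(V_0\cup Z)$.

Suppose first that $s^2\geq k$. Assign each edge with exactly one end in $Z$ to its other end, and share each edge of $G-Z$ equally between its ends. Each vertex of $V_0$ receives at least $s$ and each vertex of $W$ receives at least $D/2$. Hence $e(G)\geq\lceil\sqrt k\,\rceil(n-|Z|)$, which is the first outcome of Theorem~\ref{thm:structure}.

Suppose then that $s^2<k$, and let $m=\lceil(k-s^2)/2\rceil$, so that $1\leq m\leq k$. Obtain $R$ from $G-U$ by deleting, for each $x\in V_0$, exactly $\sigma$ edges from $x$ to $Z\setminus U$. Then
\begin{equation}\label{eq:GR}
e(G)\geq e(R)+s|V_0|.
\end{equation}
For each $t$-set $S\subset V_0$ we have $\cov_{G-U}(S)=\cov_R(S)+\sigma t$, so Claim~\ref{clm:cover} gives
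\[
k\leq t^2+\sigma^2+2\sigma t+2\cov_R(S)=s^2+2\cov_R(S).
\]
Therefore $\cov_R(S)\geq m$. In particular $S\neq\emptyset$, so $t\geq 1$, and \ref{A1} and \ref{A2} hold.

Each vertex of $W$ has degree at least $D-k$ in $R$, so splitting it produces at least $10k-1\geq 2k+3$ vertices. Split every vertex of $W$. In the resulting graph, every $t$ vertices outside $Z$ meet at least $m$ edges. By Lemma~\ref{lem:nearly} and~\eqref{eq:mono},
\[
e(R)\geq\rho(t,m)\big(n+(2k+2)|W|\big)-O(1)\geq\rho(t,m)n+(k+1)|W|-O(1).
\]
As $s\leq k$ and $|V_0|=n-|W|-O(1)$, combining this with~\eqref{eq:GR} gives \ref{A3}. This completes the proof of Theorem~\ref{thm:structure}.\qed

\section{A fixed number of common edges}\label{sec:fixed}
\subsection{The value of $c_k$}
\begin{lemma}\label{lem:values}
Let $q\geq 2$ and $t,k\geq 1$ be integers with $t+\rho(t,\lceil(k-t^2)/2\rceil)\leq(q+1)/2$. Then $k\leq\lfloor q^2/3\rfloor+2$, with equality only if $t$ is the integer nearest to $q/3$.
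\end{lemma}
\begin{proof}
Let $m=\lceil(k-t^2)/2\rceil$ and $d=q+1-2t\geq 0$, so that $k\leq t^2+2m$. By Lemma~\ref{lem:attain} (or trivially, if $m\leq 0$), there is a $(t,m)$-good graph $R$ with average degree at most $d$. Taking the same vertex in each of $t$ copies of $R$ shows that $m\leq t\delta(R)$.

Suppose $d\geq 2$. Either $\delta(R)\leq d-1$, or $R$ is $d$-regular and so has a lift containing a path on $t$ vertices. Using Lemma~\ref{lem:lift} in the second case, we get $m\leq(d-1)t+1$. Hence
\begin{equation}\label{eq:q}
k\leq t^2+2(d-1)t+2=\frac{q^2-(q-3t)^2}{3}+2.
\end{equation}
This integer is at most $\lfloor q^2/3\rfloor+2$, with equality exactly when $|q-3t|\leq 1$.

If $d=1$, then $q=2t$, and $R$ has an isolated vertex or is a perfect matching. Thus $k\leq t^2+2\lceil t/2\rceil$. This equals $\lfloor 4t^2/3\rfloor+2$ if $t=1$, and is smaller if $t\geq 2$. If $d=0$, then $k\leq t^2$, while $q^2/3=t^2-1+(t-2)^2/3$, so $k<\lfloor q^2/3\rfloor+2$.
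\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $t=\lceil\sqrt k\,\rceil$ and an edgeless graph $R$ shows that $c_k\leq\lceil\sqrt k\,\rceil$ and, by Lemma~\ref{lem:join}, that $f(n,k)\leq kn$ for large $n$. Only finitely many $t$ are therefore relevant in~\eqref{eq:ck}, and the second sentence of the theorem follows from Lemma~\ref{lem:attain}. By~\eqref{eq:mono}, both outcomes of Theorem~\ref{thm:structure} give $f(n,k)\geq c_kn-O_k(1)$.

For the upper bound, let $t$ attain the minimum in~\eqref{eq:ck} and let $m=\max\{0,\lceil(k-t^2)/2\rceil\}$. Take a $(t,m)$-good graph $R_0$ with $e(R_0)=\rho(t,m)|R_0|$. Form a graph $R$ on $n-t$ vertices by taking as many disjoint copies of $R_0$ as possible, and joining each leftover vertex to $m$ other vertices. Then $K_t\vee R$ has $c_kn+O_k(1)$ edges, and $\mu(K_t\vee R)\geq k$ for large $n$ by Lemma~\ref{lem:join}.

Finally, let $q\geq 2$, let $t$ be the integer nearest to $q/3$, and let $d=q+1-2t$. Then $d\geq t\geq 1$, and $t^2+2((d-1)t+1)=\lfloor q^2/3\rfloor+2$ by the identity in~\eqref{eq:q}. Lemmas~\ref{lem:girth} and~\ref{lem:values} thus show that $2c_k\leq q+1$ if and only if $k\leq\lfloor q^2/3\rfloor+2$, that is, if and only if $q\geq\sqrt{3k-6}$. This gives the value of $\lceil 2c_k\rceil$ for $k\geq 4$.
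\end{proof}

To check the table in Section~\ref{sec:intro}, note that $\rho(1,m)=m/2$ and $\rho(2,2d-1)=d/2$ for $m,d\geq1$, since in these cases being good is a minimum degree condition. A graph $R$ is $(2,2d)$-good exactly when $\delta(R)\geq d$ and no two vertices of degree $d$ are adjacent. In this case
\[
|R|=\sum_{uv\in E(R)}\left(\frac1{d(u)}+\frac1{d(v)}\right)\leq\left(\frac1d+\frac1{d+1}\right)e(R),
\]
with equality for $K_{d,d+1}$, so $\rho(2,2d)=d(d+1)/(2d+1)$. By~\eqref{eq:mono}, taking $t\geq 3$ gives no improvement when $k\leq 14$.

\subsection{Exact values}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m=(d-1)t+1$, and recall that $k=t^2+2m$ and $d\geq t$. The upper bound follows from Lemmas~\ref{lem:join} and~\ref{lem:girth}.

Now let $G$ have $n$ vertices, $\mu(G)\geq k$ and $e(G)=f(n,k)\leq(t+d/2)n+O(1)$. Apply Theorem~\ref{thm:structure}. Its first outcome would give $\lceil\sqrt k\,\rceil\leq(q+1)/2$, and then $\lceil\sqrt k\,\rceil=t$ by Lemma~\ref{lem:values}, which is false. So the second outcome holds, with parameters $t'\leq s$, say. By \ref{A3}, \eqref{eq:mono} and Lemma~\ref{lem:values}, we have $s=t$ and $\rho(t',m)\leq d/2$. If $t'<t$, then $d\geq 2$, and the argument leading to~\eqref{eq:q} gives $m\leq(d-1)t'+1$, a contradiction. Hence $|U|=t'=t$. Every $(t,m)$-good graph has minimum degree at least $d$, so $\rho(t,m)=d/2$, and \ref{A3} gives $|V_0|=n-O(1)$.

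Let $R=G-U$. By \ref{A1}, $e(R)\leq dn/2+O(1)$. By \ref{A2}, fewer than $t$ vertices of $V_0$ have degree less than $d$ in $R$. It follows that $\Delta(R)=O(1)$, and that all but $O(1)$ vertices of $R$ have degree exactly $d$. For $j\in[t]$, a \emph{standard $j$-set} consists of a vertex of $R$, its centre, and $j-1$ of its neighbours, all of degree $d$ in $R$. Such a set meets at most $(d-1)j+1$ edges of $R$. As $d\geq t$, there are standard $j$-sets at distance at least 3 in $R$ from any given set of at most $t$ vertices.

Let $S$ be any $t$-set in $R$, and let $E_S$ be the set of edges of $R$ meeting $S$. Apply Lemma~\ref{lem:complete} to $G$ with the edges meeting $U\cup S$ deleted. It shows that any involution exchanging $U$ with $S$ extends to a permutation $\pi$ all of whose conflicts in $G$ meet $U\cup S$. We may also require $\pi$ to exchange two given non-adjacent vertices of $R-S$. Each conflict $e$ joins $U$ to $S$, or lies in $E_S$, or has $\pi(e)\in E_S$. Thus
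\begin{equation}\label{eq:tight}
t^2+2m\leq\mu(G)\leq t^2+2\cov_R(S),
\end{equation}
and the second inequality is strict if $\pi$ maps some edge of $E_S$ to a non-edge. If $S$ is a standard $t$-set, then $\cov_R(S)\leq m$, so this cannot happen.

If $U$ contained a non-edge, we could map an edge within a standard $t$-set to it. So $U$ is a clique. Suppose that $u\in U$ is not adjacent to $z\in V(R)$. Take a standard $t$-set $S$ at distance at least 3 from $z$ in $R$. As $d\geq t$, its centre $x$ has a neighbour $y$ in $R-S$. Exchanging $x$ with $u$ and $y$ with $z$ maps $xy$ to a non-edge, a contradiction. Therefore $G=K_t\vee R$.

It remains to show that $R$ has average degree at least $d$. For $S\subset V(R)$, let
\[
\kappa(S)=\cov_R(S)-(d-1)|S|=\sum_{v\in S}(d_R(v)-d)+|S|-e(R[S]).
\]
By~\eqref{eq:tight}, $\kappa(S)\geq 1$ if $|S|=t$. By adding a disjoint standard $(t-|S|)$-set, we see that $\kappa(S)\geq 0$ if $|S|<t$. In particular, $\delta(R)\geq d-1$, and at most $t-1$ vertices have degree $d-1$.

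Suppose the average degree is less than $d$. Then some vertex $v$ has degree $d-1$, and the set $A$ of vertices with degree greater than $d$ has size at most $t-2$. Let $S$ be the vertex set of the component of $R-A$ containing $v$. If $|S|\geq t$, then a connected $t$-subset containing $v$ has $\kappa\leq 0$, which is impossible. So $|S|<t$, and $\kappa(S)\geq 0$ implies that $R[S]$ is a tree in which $v$ is the only vertex with degree $d-1$ in $R$. Take $w=v$ if $S=\{v\}$, and otherwise let $w\neq v$ be a leaf of this tree. Then $w$ has $d-1\geq t-1$ neighbours in $A$, a contradiction.
\end{proof}

\section{A growing number of common edges}\label{sec:grow}
When $k$ grows, we can afford to cover the vertices of large degree at random.

\begin{lemma}\label{lem:random}
If $1\leq c=o(\sqrt n)$ and $G$ has $n$ vertices and at most $cn$ edges, then $\mu(G)\leq(4/3+o(1))c^2$.
\end{lemma}
\begin{proof}
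Choose $L\to\infty$ with $Lc=o(\sqrt n)$. Call a vertex \emph{heavy} if its degree exceeds $Lc$, and \emph{light} otherwise. At most $2n/L$ vertices are heavy. Let $an$ be the number of edges containing a heavy vertex.

In the notation of Section~\ref{sec:switch}, choose a perfect matching between $G_1$ and $G_2$ uniformly among those in which no two heavy vertices are partners. Conditioned on the presence of at most two given pairs, any pair disjoint from them is present with probability at most $1/(n-2n/L-2)=(1+o(1))/n$. Indeed, a permitted pair contains a light vertex, and the remaining light vertices in its copy are interchangeable.

An edge of $G_1$ can be matched to an edge of $G_2$ in two ways, and at most one of these is permitted if both edges contain a heavy vertex. Thus the expected number of conflicts involving a heavy vertex of either copy is at most
\[
(1+o(1))\big(a^2+4a(c-a)\big)\leq(4/3+o(1))c^2.
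\]
Call the other conflicts \emph{light}. Their expected number is $O(c^2)$.

For a light vertex $v$, let $\lambda'(v)$ be the sum of $d(u^*)$ over those $u\in N(v)$ for which $u^*$ is heavy. Then $\lambda(v)\leq\lambda'(v)+(Lc)^2$. Call a light conflict \emph{bad} if one of its four vertices $v$ has $\lambda'(v)>n/10$. Conditioned on the two pairs forming a given light conflict, each of these four values has expectation at most $(1+o(1))Lc\cdot 2c=o(n)$. By Markov's inequality, the expected number of bad conflicts is $o(c^2)$. Fix a matching in which at most $(4/3+o(1))c^2$ conflicts are bad or not light.

At least $n-4n/L$ pairs consist of two light vertices. Exchanging partners among these pairs does not change $\lambda'$. If $v\in V(G_1)$ lies in a light conflict which is not bad, then $\lambda(v)+\lambda(v^*)+d(v)+1\leq n/5+o(n)$. By Lemma~\ref{lem:switch}(ii), one such exchange removes this conflict and creates no other. Repeating this removes all the light conflicts which are not bad.
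\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grow}]
Fix $0<\gamma<1/2$. Suppose first that $k=o(n)$. Lemma~\ref{lem:random}, with $c=(1-\gamma)\sqrt{3k/4}$, gives the lower bound. For the upper bound, let $t=\lceil(1+\gamma)\sqrt{k/3}\,\rceil$. As $t=o(\sqrt n)$, there is a Sidon set $A\subset\mathbb Z_{n-t}$ of size $t$ (see~\cite{ET}). Let $R$ be the graph on $\mathbb Z_{n-t}$ in which distinct $x,y$ are adjacent if $x+y\in A$. Every degree in $R$ is $t-1$ or $t$. Also, $R$ has no 4-cycle, so any $t$ vertices span $O(t^{3/2})$ edges and hence meet at least $(1-o(1))t^2$ edges. By Lemma~\ref{lem:join}, $\mu(K_t\vee R)\geq k$ for large $n$, while
\[
e(K_t\vee R)\leq 3tn/2=(1+\gamma+o(1))\,n\sqrt{3k/4}.
\]

Now suppose that $k/n\to\infty$. The lower bound is~\eqref{eq:avg}. If $k\leq n^{3/2}$, let $r=\lfloor n/\sqrt{2k+n}\rfloor$ and let $G$ be a disjoint union of $r$ cliques with sizes as equal as possible (cf.~\cite{MRS}). Two copies of $G$ partition the vertices into $r^2$ possibly empty common cliques. By convexity, $\mu(G)\geq n^2/(2r^2)-n/2\geq k$, and we have $e(G)\leq n^2/(2r)=(1+o(1))n\sqrt{k/2}$.

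If $k>n^{3/2}$, let $p=(1+\gamma)\sqrt{k/\binom n2}$. If $p\geq 1$, take $G=K_n$. Otherwise, let $G$ be the binomial random graph $G(n,p)$. For a fixed permutation $\pi$, the number of conflicts has mean $\nu\geq(1+\gamma)^2k$. By properly colouring the cycles in which $\pi$ permutes $E(K_n)$, we can write this number as a total of three sums, each of independent indicator variables. By Chernoff's bound, it is less than $(1-\gamma)\nu$ with probability at most $3e^{-\gamma^2\nu/18}=o(1/n!)$. As $(1-\gamma)\nu\geq k$, with high probability $\mu(G)\geq k$ and $e(G)\leq(1+2\gamma)n\sqrt{k/2}$. Since $\gamma$ was arbitrary, the theorem follows.
\end{proof}

\section{Proof of the key lemmas}\label{sec:key}
\subsection{Completing the placement}
We match the vertices of large degree greedily to vertices of small degree, while keeping every load small, and then finish by switching.

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
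View $\pi_0$ as a matching between two copies $H_1,H_2$ of $H$. Initially, every load is at most $\eps n$. As the matching is extended, call a vertex \emph{full} once its load has increased by at least $n/20$. Let $L=1600C^2$. While there is an unmatched vertex $v$ in either copy with $d(v)>L$, match it to an unmatched vertex $x$ in the other copy such that
\begin{enumerate}[label=\textbf{B\arabic*}]
\item $d(x)\leq 4C$,\label{B1}
\item $x$ has no full neighbour, and\label{B2}
\item no conflict is created.\label{B3}
\end{enumerate}
There are at most $4Cn/L\leq n/400$ steps. We check that each is possible.

A step increases the load of each neighbour of $x$ by $d(v)$, and of each neighbour of $v$ by $d(x)$. By \ref{B2}, increases of the first kind add at most $n/20+\eps n$ to any one load. By \ref{B1}, those of the second kind add at most $4C\cdot 4Cn/L=n/100$. Thus all loads stay below $n/10$.

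Moreover, a step increases the sum of all the loads by $2d(v)d(x)\leq 8Cd(v)$, so the total increase is at most $32C^2n$. Hence at most $640C^2$ vertices are full, and together they have at most $640C^2\eps n<n/10$ neighbours. At least $n/2$ vertices in each copy satisfy \ref{B1}. Of these, at most $\eps n+n/400$ are matched, at most $n/10$ fail \ref{B2} and, by Lemma~\ref{lem:switch}(i), at most $n/10$ fail \ref{B3}. So a suitable $x$ exists.

Call the vertices left unmatched by this process \emph{free}. Each copy has at least $0.99n$ free vertices, all of degree at most $L$. Match them so as to minimise the number of conflicts. Every free vertex then has load at most $n/10+L^2$. Any conflict which is not a conflict of $\pi_0$ contains a free vertex $v\in V(H_1)$. As $2(n/10+L^2)+L+1<0.99n$, Lemma~\ref{lem:switch}(ii) would give a free vertex $z$ such that exchanging the partners of $v$ and $z$ reduces the number of conflicts. So there is no such conflict.
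\end{proof}

\subsection{Finding an optimal good graph}
Lemma~\ref{lem:lift} allows us to work with graphs which are locally trees. We then use a known method for realising local tree statistics by finite graphs (see Elek~\cite{El} and Bordenave and Caputo~\cite{BC}), which we give in full.

\begin{proof}[Proof of Lemma~\ref{lem:attain}]
Throughout, good means $(t,m)$-good. Note that $K_{m+1}$ is good. By splitting vertices, we may restrict the infimum defining $\rho(t,m)$ to graphs with maximum degree less than $2m$.

A \emph{view} is an isomorphism class of rooted trees with depth at most $t$ and maximum degree less than $2m$. There are finitely many views. The view of a vertex $v$ in a graph or multigraph is the tree of non-backtracking walks of length at most $t$ from $v$. Equivalently, it is the ball of radius $t$ around a copy of $v$ in the universal cover. Call a set $\mathcal A$ of views \emph{admissible} if the following holds. Whenever $\tau_1,\dots,\tau_r\in\mathcal A$, with repetitions allowed, and $S_i$ is a connected set in $\tau_i$ containing the root, with $\sum_i|S_i|=t$, we have $\sum_i\cov_{\tau_i}(S_i)\geq m$.

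By Lemma~\ref{lem:lift}, applied to $t$ copies of the universal cover of each component, the views in a good graph form an admissible set. Conversely, a graph with girth greater than $2t+1$ whose views lie in an admissible set is good. To see this, divide any $t$-set in $t$ copies of the graph into its connected components, and note that no edge meets two of these components.

Let $\tau$ be a view with root $o$, and let $oz$ be an edge of $\tau$. Deleting $oz$ leaves two trees, rooted at $o$ and $z$. Truncate these at depth $t-1$ to get $\alpha$ and $\beta$, respectively, and call $(\alpha,\beta)$ the \emph{type} of $oz$. Let $a_\tau(\alpha,\beta)$ be the number of edges at $o$ with this type, and let $d_\tau$ be the degree of $o$. For each admissible $\mathcal A$, consider the linear program of minimising $\frac12\sum_{\tau\in\mathcal A}d_\tau x_\tau$ subject to
\[
x_\tau\geq 0,\qquad\sum_{\tau\in\mathcal A}x_\tau=1,\qquad\sum_{\tau\in\mathcal A}a_\tau(\alpha,\beta)x_\tau=\sum_{\tau\in\mathcal A}a_\tau(\beta,\alpha)x_\tau\quad\text{for all }\alpha,\beta.
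\]
In any graph, an edge with type $(\alpha,\beta)$ at one end has type $(\beta,\alpha)$ at the other. So, if $R$ is good and $\Delta(R)<2m$, the proportions of its vertices with each view form a feasible solution to one of these programs, with value $e(R)/|R|$. The least of the optimal values, $\rho^*$ say, is therefore at most $\rho(t,m)$. It remains to find a good graph $R$ with $e(R)=\rho^*|R|$.

Take $\mathcal A$ and a rational solution $(x_\tau)$ attaining $\rho^*$, and choose $N\geq 1$ so that each $Nx_\tau$ is an even integer. For each $\tau\in\mathcal A$, take $Nx_\tau$ vertices labelled $\tau$, and give each of them $a_\tau(\alpha,\beta)$ half-edges of each type $(\alpha,\beta)$. By the constraints, we can pair up all the half-edges so that type $(\alpha,\beta)$ is always paired with type $(\beta,\alpha)$. This gives a multigraph $F$, possibly with loops, with $N$ vertices and $\rho^*N$ edges.

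We show that the view of each vertex of $F$ is its label. Write $\alpha|_i$ for the truncation of $\alpha$ at depth $i$. For a half-edge $h$ at $v$, let $T_i(h)$ be the tree of non-backtracking walks of length at most $i$ from $v$ which do not start along $h$. We claim that $T_i(h)\cong\alpha|_i$ whenever $h$ has type $(\alpha,\beta)$ and $0\leq i\leq t-1$. This is trivial for $i=0$. For $i\geq 1$, let the other half-edges at $v$ have types $(\alpha_j,\beta_j)$. Their partners have types $(\beta_j,\alpha_j)$. By induction, $T_i(h)$ consists of a root joined to the roots of the trees $\beta_j|_{i-1}$, and this tree is $\alpha|_i$. The same step with $i=t$, using all the half-edges at $v$, shows that the view of $v$ is its label.

Finally, as free groups are residually finite, there is a finite group $\Gamma$ with elements $g_e$, $e\in E(F)$, such that no non-empty reduced word of length at most $2t+1$ in these elements and their inverses is the identity. Orient $F$ arbitrarily. Let $R$ have vertex set $V(F)\times\Gamma$, and join $(u,g)$ to $(v,gg_e)$ for each edge $e$ from $u$ to $v$ and each $g\in\Gamma$. Then $R$ is a simple graph with girth greater than $2t+1$ and the same views as $F$. Thus $R$ is good, and $e(R)=\rho^*|R|$, as required.
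\end{proof}

\begin{thebibliography}{99}
\bibitem{B} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European Journal of Combinatorics}, 1:311--316, 1980.
\bibitem{BE} B.~Bollob\'as and S.~E. Eldridge. Packings of graphs and applications to computational complexity. \emph{Journal of Combinatorial Theory, Series B}, 25:105--124, 1978.
\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probability Theory and Related Fields}, 163:149--222, 2015.
\bibitem{BS} D.~Burns and S.~Schuster. Every $(p,p-2)$ graph is contained in its complement. \emph{Journal of Graph Theory}, 1:277--279, 1977.
\bibitem{El} G.~Elek. On the limit of large girth graph sequences. \emph{Combinatorica}, 30:553--563, 2010.
\bibitem{E} P.~Erd\H{o}s. Problems in number theory and combinatorics. In \emph{Proceedings of the Sixth Manitoba Conference on Numerical Mathematics}, Congressus Numerantium XVIII, pages 35--58, 1977.
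\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society}, 35:85--90, 1960.
\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related problems. \emph{Journal of the London Mathematical Society}, 16:212--215, 1941.
\bibitem{FH} C.~Fang and J.~Hou. On the Erd\H{o}s five-edge intersection problem. arXiv:2608.13071, 2026.
\bibitem{GKMY} E.~Gy\H{o}ri, A.~Kostochka, A.~McConvey, and D.~Yager. A list version of graph packing. \emph{Discrete Mathematics}, 339:2178--2185, 2016.
\bibitem{JM} B.~Janzer and R.~Montgomery. Packing the largest trees in the tree packing conjecture. arXiv preprint, 2024.
\bibitem{MRS} R.~C. Mullin, B.~K. Roy, and P.~J. Schellenberg. Isomorphic subgraphs having minimal intersections. \emph{Journal of the Australian Mathematical Society, Series A}, 35:287--306, 1983.
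\bibitem{SS} N.~Sauer and J.~Spencer. Edge disjoint placement of graphs. \emph{Journal of Combinatorial Theory, Series B}, 25:295--302, 1978.
\bibitem{Z13} A.~\.{Z}ak. Near packings of graphs. \emph{Electronic Journal of Combinatorics}, 20(2):P36, 2013.
\bibitem{Z1} A.~\.{Z}ak. An asymptotic solution to the Erd\H{o}s four-edge intersection problem. arXiv:2608.17727, 2026.
\bibitem{Z2} A.~\.{Z}ak. The Erd\H{o}s four-edge intersection problem. arXiv:2608.25153, 2026.
\end{thebibliography}

\end{document}
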